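\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Mod}{\mbox{-}\mathrm{Mod}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\sgn}{sgn}

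\begin{document}
\title[Skew group algebras, blocks and preprojective algebras]{Skew group algebras, blocks and generalized preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a finite acyclic quiver $Q$. Over an arbitrary field, we give necessary and sufficient conditions on the stabilizers for the skew group algebra $\Pi(Q)\#G$ of the preprojective algebra to be Morita equivalent to a generalized preprojective algebra of Geiss, Leclerc and Schr\"oer. The Cartan matrix and the symmetrizer of the latter are uniquely determined, and we compute them from the blocks of the stabilizers. Every such Morita equivalence is compatible with the parametrizations of ideals by Weyl groups. This extends a theorem of Chen and Wang from cyclic $p$-groups in characteristic $p$ to all finite groups and all fields, and provides its converse.
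\end{abstract}

\maketitle

\section{Introduction}

Folding turns a quiver with a group of symmetries into a symmetrizable Cartan matrix. Two algebras accompany this construction: the skew group algebra of the preprojective algebra of the quiver, and the generalized preprojective algebra \cite{GLS} of the Cartan matrix. Chen and Wang \cite{CW} discovered that they are Morita equivalent for certain actions of cyclic $p$-groups in characteristic $p$. Our goal is to find all actions, over all fields, for which the skew group algebra is Morita equivalent to some generalized preprojective algebra.

Fix a field $\K$ of characteristic $p\geq 0$, and let a finite group $G$ act on a finite acyclic quiver $Q$ by quiver automorphisms. We write $G_i$ and $G_\alpha$ for the stabilizers of a vertex $i$ and an arrow $\alpha$. The \emph{folded Cartan triple} $(C,D,\Omega)$ is indexed by the set $Q_0/G$ of orbits. The symmetrizer $D$ has entries $c_\bi=|G|/|\bi|$. For $\bi\neq\bj$, the number of arrows between $\bi$ and $\bj$ is $-|\bj|c_{\bi\bj}$, and $(\bi,\bj)\in\Omega$ if some arrow goes from $\bj$ to $\bi$. The Weyl groups are related by the isomorphism $\psi\colon W(C)\rightarrow W(Q)^G$ with $\psi(r_\bi)=\prod_{i\in\bi}s_i$.

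A vertex $i$ determines the ideal $I_i$ of the preprojective algebra $\Pi(Q)$ generated by $1-e_i$. By \cite{BIRS, Miz}, multiplying these ideals along reduced expressions gives a bijection $\Theta_Q$ from $W(Q)$ onto the monoid $\langle I_i\mid i\in Q_0\rangle$. By \cite{FG}, the same recipe gives a bijection $\Theta_{C'}$ from $W(C')$ onto a monoid of ideals of the generalized preprojective algebra $\Pi(C',D',\Omega')$, for any Cartan triple $(C',D',\Omega')$.

Suppose that $p>0$, that $G$ is a cyclic $p$-group, and that
\begin{equation}\tag{$*$}
G_\alpha=G_{s(\alpha)}\cap G_{t(\alpha)}\quad\mbox{for all arrows }\alpha.
\end{equation}
Then \cite[Theorem~B]{CW} provides a Morita equivalence $F$ from $\Pi(Q)\#G$ to $\Pi(C,D,\Omega)$ whose induced bijection $\Phi_F$ on ideals satisfies
\begin{equation}\label{equ:CW}
\Phi_F(\Theta_Q(\psi(w))\#G)=\Theta_C(w)\quad\mbox{for all }w\in W(C).
\end{equation}

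To state the general criterion, let $\mu$ be the group of complex roots of unity of $p$-power order. A \emph{coherent family} for the action consists of homomorphisms $\lambda_i\colon G_i\rightarrow\mu$, one for each vertex $i$, such that
\begin{itemize}
\item the kernel $N_i$ of $\lambda_i$ has order prime to $p$;
\item $\lambda_{g(i)}(ghg^{-1})=\lambda_i(h)$ for all $g\in G$ and $h\in G_i$;
\item $\lambda_{s(\alpha)}$ and $\lambda_{t(\alpha)}$ agree on $G_\alpha$ for each arrow $\alpha$.
\end{itemize}
If such a family exists, then $G_i$ has cyclic Sylow $p$-subgroups and $N_i$ is its normal $p$-complement. In particular, $N_i$ and $N_\alpha=G_\alpha\cap N_{s(\alpha)}=G_\alpha\cap N_{t(\alpha)}$ do not depend on the family.

We also need the Glauberman correspondence \cite[Theorem~13.1]{Is}. Let a $p$-element $x$ act on a group $N$ of order prime to $p$, fixing an irreducible character $\chi$. The restriction of $\chi$ to $C_N(x)$ has a unique irreducible constituent of multiplicity prime to $p$, which we denote by $\chi_x$.

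We call the action \emph{admissible over $\K$} if the following conditions hold.
\begin{enumerate}
\item[(A1)] $\K$ is a splitting field for each $G_i$.
\item[(A2)] There is a coherent family.
\item[(A3)] For each arrow $\alpha\colon j\rightarrow i$, at least one of $[G_i:G_\alpha]$ and $[G_j:G_\alpha]$ is prime to $p$.
\item[(A4)] For each arrow $\alpha\colon j\rightarrow i$, each $p$-element $x\in G_\alpha$, and all $x$-invariant characters $\chi\in\Irr(N_i)$ and $\chi'\in\Irr(N_j)$, we have
$$\langle\chi,\chi'\rangle_{N_\alpha}=\langle\chi_x,\chi'_x\rangle_{C_{N_\alpha}(x)}.$$
\end{enumerate}
Here $\langle-,-\rangle_S$ is the inner product of the restrictions to a subgroup $S$. Condition (A4) is automatic if the groups $N_i$ are abelian. Our first result is the following; see Theorem~\ref{thm:A}.

\vskip 5pt
\noindent{\bf Theorem~A.} \emph{For any field $\K$ and any action of a finite group $G$ on a finite acyclic quiver $Q$, the following statements are equivalent.
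\begin{enumerate}
\item $\Pi(Q)\#G$ is Morita equivalent to $\Pi(C',D',\Omega')$ for some Cartan triple.
\item $\K Q\#G$ is Morita equivalent to the algebra $H(C',D',\Omega')$ of \cite{GLS} for some Cartan triple.
\item The action is admissible over $\K$.
\end{enumerate}}
\vskip 5pt

The Cartan triple that occurs is in general larger than the folded one. We attach to an admissible action its \emph{block Cartan triple} $(\hC,\hD,\hO)$, which has one index for each block of a stabilizer $G_i$, up to $G$-conjugacy. Its entries are given by a character formula in Definition~\ref{defn:block}. There is an embedding $\iota\colon W(C)\rightarrow W(\hC)$, which takes $r_\bi$ to the product of the simple reflections at the blocks over $\bi$. The second result generalizes \eqref{equ:CW} and shows that this compatibility is automatic; see Theorem~\ref{thm:B}.

\vskip 5pt
\noindent{\bf Theorem~B.} \emph{For an admissible action, there is a Morita equivalence
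$$F\colon\Pi(Q)\#G\Mod\longrightarrow\Pi(\hC,\hD,\hO)\Mod$$
such that
\begin{equation}\label{equ:main}
\Phi_F(\Theta_Q(\psi(w))\#G)=\Theta_{\hC}(\iota(w))\quad\mbox{for all }w\in W(C).
\end{equation}
Moreover, let $F$ be any Morita equivalence from $\Pi(Q)\#G$ to any $\Pi(C',D',\Omega')$. Then, after relabelling the indices, $(C',D')=(\hC,\hD)$ and \eqref{equ:main} holds.}
\vskip 5pt

It follows that $\Pi(Q)\#G$ is Morita equivalent to the algebra $\Pi(C,D,\Omega)$ of the folded triple exactly when the stabilizers are $p$-groups satisfying (A2) and (A3); see Corollary~\ref{cor:folded}. For a cyclic $p$-group this says that $(*)$ is necessary as well as sufficient. A basic new case is the action of the symmetric group $\mathfrak{S}_3$ on $D_4$ in characteristic two. There the skew group algebra is Morita equivalent to a generalized preprojective algebra of type $B_3$, and \eqref{equ:main} realizes the embedding $W(G_2)\rightarrow W(B_3)$.

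Sufficient conditions were known in two situations. If $\K$ is algebraically closed and $|G|$ is invertible in $\K$, Demonet \cite{Dem}, extending \cite{RR}, proved that $\Pi(Q)\#G$ is Morita equivalent to an ordinary preprojective algebra; he allows linear actions on the arrows. The second situation is that of cyclic stabilizers with compatible generators. By \cite[Theorem~B]{CW21}, the skew group category is then equivalent to an EI category of Cartan type. Given enough roots of unity, its category algebra and its preprojective algebra are identified with algebras from \cite{GLS} in \cite{CW20} and \cite[Theorem~B]{Hu}, respectively. The theorem in \cite{CW} belongs to this situation, as does the case of type $A$ and order two in \cite{KKKMM}. Our conditions (A2) and (A3) are adapted from the hypotheses of \cite{CW21}. To our knowledge, neither the modular case with non-cyclic stabilizers nor the converse has been treated before.

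The algebras in Theorem~A(1) are usually infinite dimensional, and the equivalence is not assumed to respect gradings or vertices. We recover the vertices from idempotent ideals. For this we prove, using a theorem of Brauer, that no block of a finite group is Morita equivalent to a generalized preprojective algebra of rank at least two. The principal blocks of the stabilizers then yield (A2) and (A3), and the other blocks yield (A4). The implication $(2)\Rightarrow(1)$ is taken from \cite{CW}.

Section~2 treats idempotent ideals of graded algebras. Section~3 analyses Morita equivalences with a generalized preprojective algebra. In Section~4 we study the blocks of the relevant groups and the bimodules between them. The block Cartan triple and the embedding $\iota$ are constructed in Section~5. Section~6 contains the proofs of the two theorems, their corollaries and three examples.

Algebras and Morita equivalences are $\K$-linear, modules are left modules, and ideals are two-sided. We denote by $\kk$ an algebraic closure of $\K$. If $p=0$, we agree that $1$ is the only power of $p$ and that all positive integers are prime to $p$; then (A2)--(A4) always hold. For a power $c$ of $p$, we put $\zeta_c=\exp(2\pi\sqrt{-1}/c)$ and $\mu_c=\langle\zeta_c\rangle$.

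\section{Graded algebras and idempotent ideals}

This section explains how to describe the low degree part of a graded algebra in terms of its ideals. The statements are elementary and probably folklore.

We first recall some Morita theory from \cite[Chapter~II, \S 3]{Bass}; see also \cite[Proposition~4.3]{CW}. A Morita equivalence $F\colon\Lambda\Mod\rightarrow\Lambda'\Mod$ has the form $P\otimes_\Lambda-$ for an invertible bimodule $P$, which is a progenerator on each side. For an ideal $I$ of $\Lambda$, there is a unique ideal $\Phi_F(I)$ of $\Lambda'$ with $\Phi_F(I)P=PI$. The map $\Phi_F$ is an isomorphism between the lattices of ideals, and it preserves products. Moreover, $P/PI$ is an invertible $\Lambda'/\Phi_F(I)$-$\Lambda/I$-bimodule. For ideals $J\subseteq I$, we have isomorphisms of bimodules
\begin{equation}\label{equ:subquot}
P\otimes_\Lambda(I/J)\simeq PI/PJ\simeq(\Phi_F(I)/\Phi_F(J))\otimes_{\Lambda'}P.
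\end{equation}

By a \emph{graded algebra} we mean an algebra $\Lambda=\bigoplus_{n\geq0}\Lambda_n$ which is generated by $\Lambda_0$ and $\Lambda_1$, both finite dimensional. Put $\Lambda_+=\bigoplus_{n>0}\Lambda_n$.

\begin{lem}\label{lem:idem}
Let $I$ be an ideal of a graded algebra $\Lambda$ with $I^2=I$. Then $I_0=I\cap\Lambda_0$ is an idempotent ideal of $\Lambda_0$, and $I=\Lambda I_0\Lambda$.
\end{lem}

\begin{proof}
Consider the algebra homomorphism $\varphi\colon\Lambda\rightarrow(\Lambda/I)[t]$ which sends $a\in\Lambda_n$ to $\bar a(1+t)^n$. We have $\varphi(I)\subseteq(t)$. Hence $\varphi(I)=\varphi(I^m)\subseteq(t^m)$ for all $m$, so $\varphi(I)=0$. The powers of $1+t$ form a basis of $(\Lambda/I)[t]$ over $\Lambda/I$. It follows that $I$ is homogeneous, and then $I_0^2=I_0$. The image of $I$ in $\Lambda/\Lambda I_0\Lambda$ is idempotent and lives in positive degrees, so it vanishes.
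\end{proof}

A \emph{block idempotent} of a finite dimensional algebra is a primitive idempotent of its centre. We say that $\Lambda$ is \emph{loop-free} if $u\Lambda_1u=0$ for each block idempotent $u$ of $\Lambda_0$. We write $L_u=\Lambda(1-u)\Lambda$, which is an idempotent ideal.

\begin{lem}\label{lem:L}
Let $\Lambda$ be a loop-free graded algebra.
\begin{enumerate}
\item Let $u_1,\dots,u_m$ be distinct block idempotents of $\Lambda_0$ whose sum $e$ satisfies $e\Lambda_1e=0$. Then $L_{u_1}\cdots L_{u_m}=(1-e)\Lambda_0\oplus\Lambda_+$. In particular, $\Lambda/L_u\simeq\Lambda_0u$.
\item For distinct block idempotents $u$ and $v$, there is an isomorphism of bimodules $(L_u\cap L_v)/L_uL_v\simeq u\Lambda_1v$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Lambda_1=(1-e)\Lambda_1+\Lambda_1(1-e)$, the ideal $(1-e)\Lambda_0\oplus\Lambda_+$ is generated by $1-e$. This proves (1) for $m=1$. In general, the product contains $\prod_k(1-u_k)=1-e$ and is contained in $\bigcap_kL_{u_k}=(1-e)\Lambda_0\oplus\Lambda_+$. For (2), compare $L_u\cap L_v=(1-u-v)\Lambda_0\oplus\Lambda_+$ with
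\[L_uL_v=(1-u-v)\Lambda_0\oplus\big((1-u)\Lambda_1+\Lambda_1(1-v)\big)\oplus\Lambda_+^2.\qedhere\]
\end{proof}

\section{Generalized preprojective algebras and blocks}

Here we show that a Morita equivalence with a generalized preprojective algebra preserves vertices and arrows, provided that the vertices of the other algebra are blocks of finite groups; see Proposition~\ref{prop:rigid}.

Throughout the section, $(C,D,\Omega)$ is an arbitrary \emph{Cartan triple}. Thus $C=(c_{ij})$ is a generalized Cartan matrix, $D={\rm diag}(c_i)$ has positive integer entries, and $DC$ is symmetric. The set $\Omega$ is an acyclic orientation of the graph whose edges are the pairs $\{i,j\}$ with $c_{ij}<0$. The \emph{rank} of the triple is the size of $C$. For $i\neq j$, put
$$g_{ij}=\gcd(c_{ij},c_{ji})\geq0\quad\mbox{and}\quad m_{ij}=c_i/\gcd(c_i,c_j),$$
so that $g_{ij}m_{ij}=-c_{ji}$. Let $H_i=\K[\eps_i]/(\eps_i^{c_i})$, with unit $e_i$. Consider the $H_i$-$H_j$-bimodule
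$$B(c_i,c_j)=\K[\eps_i,\eps_j]/(\eps_i^{c_i},\,\eps_j^{c_j},\,\eps_i^{m_{ij}}-\eps_j^{m_{ji}}).$$
It is free on each side and has dimension ${\rm lcm}(c_i,c_j)$. Let $B_{ij}$ be the direct sum of $g_{ij}$ copies of it, with generators $\alpha_{ij}^{(g)}$ for $1\leq g\leq g_{ij}$. Then $\dim B_{ij}=-c_ic_{ij}$.

The algebras of \cite{GLS} can be described as follows. The algebra $H(C,D,\Omega)$ is the tensor algebra of $\bigoplus_{(i,j)\in\Omega}B_{ij}$ over $\prod_iH_i$. Let $T$ be the tensor algebra of $\bigoplus_{i\neq j}B_{ij}$. The \emph{generalized preprojective algebra} $\Pi=\Pi(C,D,\Omega)$ is $T/J$, where $J$ is generated by the elements
$$\rho_i=\sum_{j\neq i}\ \sum_{g=1}^{g_{ij}}\ \sum_{l=0}^{m_{ij}-1}\sgn(i,j)\,\eps_i^l\alpha_{ij}^{(g)}\alpha_{ji}^{(g)}\eps_i^{m_{ij}-1-l}.$$
The sign $\sgn(i,j)$ is $1$ if $(i,j)\in\Omega$ and $-1$ otherwise. Changing the signs of suitable $\alpha_{ij}^{(g)}$ shows that $\Pi$ is independent of $\Omega$, up to an isomorphism fixing all $e_i$. The tensor degree makes $\Pi$ a loop-free graded algebra, with $\Pi_0=\prod_iH_i$ and $e_i\Pi_1e_j=B_{ij}$.

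The exact sequence in the next proof comes from \cite[Section~12]{GLS}. We include the short argument.

\begin{lem}\label{lem:Cartan}
Assume that $\Pi$ is a finite dimensional symmetric algebra. Then the matrix $X=(\dim e_k\Pi e_i)_{k,i}$ of its Cartan invariants satisfies $XC=2D$.
\end{lem}

\begin{proof}
Fix $i$ and write $\rho_i=\sum_\nu a'_\nu a_\nu$, where $\nu=(j,g,l)$ and
$$a'_\nu=\sgn(i,j)\,\eps_i^l\alpha_{ij}^{(g)},\qquad a_\nu=\alpha_{ji}^{(g)}\eps_i^{m_{ij}-1-l}.$$
Put $e_\nu=e_j$. For fixed $j$ there are $-c_{ji}$ indices $\nu$. The corresponding $a_\nu$ form a basis of $B_{ji}$ as a left $H_j$-module, and the $a'_\nu$ form a basis of $B_{ij}$ as a right $H_j$-module. In particular, $T_+e_i=\bigoplus_\nu Te_\nu a_\nu\simeq\bigoplus_\nu Te_\nu$.

The element $\eps_i^{m_{ij}}$ commutes with $\alpha_{ij}^{(g)}\alpha_{ji}^{(g)}$ in $T$, so $\eps_i\rho_i=\rho_i\eps_i$ by telescoping. Hence $Je_i=T\rho_i+\bigoplus_\nu Je_\nu a_\nu$, and we obtain an exact sequence
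$$\Pi e_i\xrightarrow{\;(\cdot\,a'_\nu)\;}\bigoplus_\nu\Pi e_\nu\xrightarrow{\;(\cdot\,a_\nu)\;}\Pi e_i\longrightarrow H_i\longrightarrow0.$$
The kernel of the first map is $\{y\in\Pi e_i\mid y\Pi_1=0\}$, which is the left annihilator of $L_{e_i}$. Since $\Pi$ is symmetric, this kernel is isomorphic to the dual of $\Pi/L_{e_i}=H_i$. Multiplying by $e_k$ and counting dimensions gives $2X_{ki}+\sum_{j\neq i}X_{kj}c_{ji}=2c_i\delta_{ki}$.
\end{proof}

We use the following theorem of Brauer; see \cite[Chapter~3]{Nav}. Over an algebraically closed field of characteristic $p>0$, the matrix of Cartan invariants of a block of a finite group is symmetric and positive definite. Its elementary divisors are powers of $p$, and the largest one occurs exactly once.

\begin{prop}\label{prop:rankone}
If $\Pi(C,D,\Omega)$ is Morita equivalent to a block of the group algebra of a finite group, then the Cartan triple has rank one.
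\end{prop}

\begin{proof}
The algebra $\Pi$ is finite dimensional, symmetric and indecomposable. So the graph of $C$ is connected, and $\kk\otimes\Pi$ is still indecomposable. We may therefore assume that $\K=\kk$. If $p=0$, then $\Pi$ is semisimple, so $\Pi_1=0$ and we are done.

Let $p>0$, and let $q$ be the largest elementary divisor of $X$. By Brauer's theorem, $qX^{-1}=(y_{ij})$ is a symmetric positive definite integer matrix whose reduction modulo $p$ has rank one. Lemma~\ref{lem:Cartan} gives
$$y_{ij}=\frac{q\,c_{ij}}{2c_j}.$$
In particular, each $y_{ii}=q/c_i$ is a power of $p$. A symmetric matrix of rank one has a nonzero diagonal entry, so $c_i=q$ for some $i$.

Suppose that the rank is at least two, and choose $j$ with $c_{ij}<0$. Then $y_{ji}=c_{ji}/2$ is an integer, while positive definiteness gives $c_{ij}c_{ji}<4$. Hence $c_{ji}=-2$ and $c_{ij}=-1$, and therefore $c_i=2c_j$. It follows that $y_{ii}y_{jj}-y_{ji}^2=1\cdot2-1=1$. This is impossible for a matrix of rank one modulo $p$.
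\end{proof}

\begin{prop}\label{prop:rigid}
Let $\Lambda$ be a loop-free graded algebra such that each block of $\Lambda_0$ is Morita equivalent to a block of a finite group. Let $F\colon\Lambda\Mod\rightarrow\Pi\Mod$ be a Morita equivalence, where $\Pi=\Pi(C,D,\Omega)$. Then the index set of $C$ can be identified with the set of block idempotents of $\Lambda_0$ so that the following hold.
\begin{enumerate}
\item $\Phi_F(L_u)=\Pi(1-e_u)\Pi$ for each $u$.
\item The block $\Lambda_0u$ is a full matrix algebra over its centre, and this centre can be identified with $H_u=\K[\eps_u]/(\eps_u^{c_u})$.
\item With these identifications, $\eps_u^{m_{uv}}y=y\,\eps_v^{m_{vu}}$ for all $u\neq v$ and $y\in u\Lambda_1v$. Moreover, $\dim f_u\Lambda_1f_v=-c_uc_{uv}$ for primitive idempotents $f_u\in\Lambda_0u$ and $f_v\in\Lambda_0v$.
\end{enumerate}
\end{prop}

\begin{proof}
The ideal $\Phi_F(L_u)$ is idempotent, and the algebras $H_i$ are local. By Lemma~\ref{lem:idem}, $\Phi_F(L_u)$ is generated by the idempotents $e_i$ with $i$ outside some set $\Sigma_u$ of indices. Thus $\Pi/\Phi_F(L_u)$ is the generalized preprojective algebra of the restriction of the triple to $\Sigma_u$. It is Morita equivalent to $\Lambda/L_u\simeq\Lambda_0u$. By Proposition~\ref{prop:rankone}, $\Sigma_u$ consists of a single index.

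Distinct $u$ give distinct indices, as $\Phi_F$ is injective. If an index $i$ did not occur, then $\Phi_F^{-1}(\Pi e_i\Pi)$ would be a nonzero idempotent ideal contained in $\bigcap_uL_u=\Lambda_+$, which is absurd. This proves (1).

Write $F=P\otimes_\Lambda-$. Then $P_u=P/PL_u$ is an invertible $H_u$-$\Lambda_0u$-bimodule. As $H_u$ is commutative and local, $P_u$ is free over $H_u$. So $\Lambda_0u$ is a matrix algebra over $H_u$, and $P_u\simeq f_u\Lambda_0$ with $H_u$ acting as the centre. This proves (2).

Now apply \eqref{equ:subquot} to $L_uL_v\subseteq L_u\cap L_v$, and use Lemma~\ref{lem:L}(2) for both $\Lambda$ and $\Pi$. We obtain an isomorphism of $H_u$-$\Lambda_0v$-bimodules
$$f_u\Lambda_1v\simeq P_u\otimes_{\Lambda_0u}u\Lambda_1v\simeq B_{uv}\otimes_{H_v}P_v.$$
Since $P_vf_v\simeq H_v$, it follows that $f_u\Lambda_1f_v\simeq B_{uv}$ as $H_u$-$H_v$-bimodules. This gives the dimension formula, and the identity in (3) for $y\in f_u\Lambda_1f_v$. These elements generate $u\Lambda_1v$ as a $\Lambda_0$-bimodule, and $\eps_u,\eps_v$ are central in $\Lambda_0$. So the identity holds for all $y$.
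\end{proof}

\section{Blocks, bimodules and the Glauberman correspondence}

This section contains the group theory attached to one vertex and to one arrow. Its outcome is Proposition~\ref{prop:arrow}, which turns (A4) into a commutativity relation.

For a group $N$ of order prime to $p$, we identify $\Irr(N)$ with the set of irreducible Brauer characters. For $\chi\in\Irr(N)$, let $V_\chi$ be the corresponding simple $\kk N$-module and $e_\chi\in\kk N$ its block idempotent. Note that $\chi(1)$ is nonzero in $\kk$.

\subsection{Central generators of blocks}
Let $\Gamma$ be a finite group, and let $\lambda\colon\Gamma\rightarrow\mu$ be a homomorphism whose kernel $N$ has order prime to $p$. Each Sylow $p$-subgroup maps isomorphically onto $\lambda(\Gamma)$, so it is a cyclic complement to $N$. Consequently, for each $p$-element $x\in\Gamma$, the element
$$\widetilde{x}=\frac{1}{|N|}\sum_{n\in N}nxn^{-1}$$
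is central in $\K\Gamma$.

For $\chi\in\Irr(N)$, let $\Gamma_\chi$ be its inertia group and put $c_\chi=[\Gamma_\chi:N]$. Then $\Gamma_\chi=\lambda^{-1}(\mu_{c_\chi})$. Since $\Gamma_\chi/N$ is a $p$-group, $V_\chi$ extends uniquely to a $\kk\Gamma_\chi$-module, by Green's theorem \cite[Theorem~8.11]{Nav}. For $x\in\Gamma_\chi$, let $t_\chi(x)$ be the element of $\kk Ne_\chi\simeq\End(V_\chi)$ which acts on $V_\chi$ in the same way as $x$.

The following is classical Clifford theory, together with an explicit generator of the centre.

\begin{lem}\label{lem:block}
Let $b$ be the sum of the distinct $\Gamma$-conjugates of $e_\chi$. Put $c=c_\chi$ and $n=[\Gamma:\Gamma_\chi]\chi(1)$.
\begin{enumerate}
\item We have $\kk\Gamma b\simeq M_n(\kk\mu_c)$. Thus $b$ is a block idempotent, and all block idempotents of $\kk\Gamma$ arise in this way. The indecomposable projective module of this block is $\Ind_N^\Gamma V_\chi$.
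\item There is an isomorphism from $\kk\mu_c$ onto the centre of $\kk\Gamma b$, sending $\zeta_c$ to an element $z_b$, such that
$$\widetilde{x}\,b=z_b^m\quad\mbox{and}\quad xe_\chi=t_\chi(x)z_b^m$$
for each $p$-element $x$ with $\lambda(x)=\zeta_c^m$.
\item If $\K$ is a splitting field for $\Gamma$, then $b$ and $z_b$ lie in $\K\Gamma$, and $\K\Gamma b$ is a full matrix algebra over its centre $\K[z_b]\simeq\K\mu_c$.
\end{enumerate}
\end{lem}

\begin{proof}
The conjugates of $e_\chi$ are orthogonal, so $\kk\Gamma b$ is a matrix algebra of size $[\Gamma:\Gamma_\chi]$ over $e_\chi\kk\Gamma e_\chi=\kk\Gamma_\chi e_\chi$. The algebra homomorphism
$$\kk\Gamma_\chi e_\chi\longrightarrow\End(V_\chi)\otimes\kk\mu_c,\qquad ge_\chi\mapsto t_\chi(g)\otimes\lambda(g),$$
is surjective, and hence bijective by dimensions. The module $\Ind_N^\Gamma V_\chi$ is projective, belongs to $b$ and has dimension $nc$. This proves (1).

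Let $z_b$ be the central element for which $z_be_\chi$ corresponds to $1\otimes\zeta_c$. The image of $\widetilde{x}e_\chi$ is $\gamma\otimes\lambda(x)$, where $\gamma$ is the average of the $N$-conjugates of $t_\chi(x)$. By Schur's lemma, $\gamma$ is a scalar. Its trace is $\chi(1)$, because $t_\chi(x)$ is unipotent. So $\gamma=1$, and both identities in (2) follow.

If $\K$ is a splitting field, then $\K\Gamma$ and $\kk\Gamma$ have the same block idempotents, and $z_b\in\K\Gamma$ by (2). The block $\K\Gamma b$ has a unique simple module, which is absolutely simple. So it is a matrix algebra over a local algebra $Z$ with $\kk\otimes Z\simeq\kk\mu_c$. Then $Z$ is the centre, and it equals $\K[z_b]$ by dimensions.
\end{proof}

We say that the conjugates of $\chi$ \emph{belong to} $b$, and we write $c_b=c_\chi$. The first identity in (2) shows that $z_b$ depends only on $b$ and $\lambda$.

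\subsection{Bimodules between blocks}
The next proof uses the description of the Glauberman correspondence by the Brauer homomorphism, an idea due to Alperin \cite{Alp}.

\begin{lem}\label{lem:Glauberman}
Let a cyclic $p$-group $R=\langle x\rangle$ act on a group $N$ of order prime to $p$. Let $S$ be an $R$-stable subgroup, let $\chi\in\Irr(N)$ be $R$-invariant, and extend $V=V_\chi$ to $N\rtimes R$. Then $x$ acts trivially on $V^S$ if and only if $\langle\chi,1\rangle_S=\langle\chi_x,1\rangle_{C_S(x)}$.
\end{lem}

\begin{proof}
We may assume that $p>0$. We recall some facts from \cite[\S 27]{Th}. For a $\kk R$-module $U$, the Brauer quotient $U(R)$ is the quotient of $U^R$ by the relative traces from proper subgroups. Direct summands of permutation $\kk R$-modules are permutation modules. If $U$ is a permutation module, then $\dim U(R)$ is the number of fixed basis vectors. So $R$ acts trivially on $U$ if and only if $\dim U(R)=\dim U$. For the conjugation action on $\kk N$, the quotient map is the surjective algebra homomorphism $\Br\colon(\kk N)^R\rightarrow\kk C_N(x)$ which discards the group elements outside $C_N(x)$.

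We have
$$\Br(e_\chi)=\frac{\chi(1)}{|N|}\sum_{\theta\in\Irr(C_N(x))}\langle\chi,\theta\rangle_{C_N(x)}\sum_{n\in C_N(x)}\theta(n^{-1})n,$$
with the coefficients reduced to $\kk$. Only $\theta=\chi_x$ contributes. So the idempotent $\Br(e_\chi)$ is a nonzero multiple of $e_{\chi_x}$, and hence equals it. In the same way, the idempotent $e_S=|S|^{-1}\sum_{s\in S}s$ satisfies $\Br(e_S)=e_{C_S(x)}$.

Put $f=e_\chi e_S$ and $U=f\kk Nf\simeq\End(V^S)$. This is a direct summand of the $\kk R$-module $\kk N$, and $U(R)\simeq\Br(f)\,\kk C_N(x)\Br(f)$. Therefore
$$\dim U=\langle\chi,1\rangle_S^2\quad\mbox{and}\quad\dim U(R)=\langle\chi_x,1\rangle_{C_S(x)}^2.$$
Finally, $x$ acts trivially on $\End(V^S)$ if and only if it acts on $V^S$ as a scalar. As $x$ is unipotent, this means that it acts trivially.
\end{proof}

Now let $(\Gamma,\lambda)$ and $(\Gamma',\lambda')$ be two pairs as in the previous subsection, with kernels $N$ and $N'$. Let $\Delta$ be a common subgroup of $\Gamma$ and $\Gamma'$ on which $\lambda$ and $\lambda'$ agree. Assume that $\Delta$ has index prime to $p$ in $\Gamma$ or in $\Gamma'$; then $\lambda(\Delta)=\lambda(\Gamma)\cap\lambda'(\Gamma')$. Put
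$$S=\Delta\cap N=\Delta\cap N'\quad\mbox{and}\quad Y=\kk\Gamma\otimes_{\kk\Delta}\kk\Gamma'.$$

\begin{prop}\label{prop:arrow}
Let $b$ and $b'$ be block idempotents of $\kk\Gamma$ and $\kk\Gamma'$. Put $c=c_b$, $c'=c_{b'}$ and $d=\min(c,c')$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $z_b^{c/d}y=y\,z_{b'}^{c'/d}$ for all $y\in bYb'$.
\item[(b)] The centres of $\kk\Gamma b$ and $\kk\Gamma'b'$ have algebra generators $\eps$ and $\eps'$ such that $\eps^{c/d}y=y\,(\eps')^{c'/d}$ for all $y\in bYb'$.
\item[(c)] $\langle\chi,\chi'\rangle_S=\langle\chi_x,\chi'_x\rangle_{C_S(x)}$ whenever $\chi$ belongs to $b$, $\chi'$ belongs to $b'$, and $x\in\Delta$ is a $p$-element fixing both.
\end{enumerate}
\end{prop}

\begin{proof}
The elements $y$ which satisfy the identity in (a) form a sub-bimodule of $bYb'$. So it is enough to check (a) on generators.

Clearly (a) implies (b). Assume (b). By symmetry we may take $d=c'$, and we may assume that the generator $y_0=b\otimes b'$ is nonzero. Since $z_{b'}$ is a polynomial in $\eps'$, there is $z\in\kk[z_b]$ with $zy_0=y_0z_{b'}$. The space $Y$ is graded by $\mu$, where $g\otimes g'$ has degree $\lambda(g)\lambda'(g')$. By Lemma~\ref{lem:block}(2), the elements $z_b^my_0$ and $y_0z_{b'}$ are homogeneous of degrees $\zeta_c^m$ and $\zeta_d$. Taking components of degree $\zeta_d$, we get $\gamma z_b^{c/d}y_0=y_0z_{b'}$ for some $\gamma\in\kk$. Applying this identity $d$ times gives $\gamma^dy_0=y_0$. As $d$ is a power of $p$, we have $\gamma=1$. This proves (a).

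It remains to compare (a) and (c). Let $\chi$ belong to $b$ and $\chi'$ to $b'$. Let $x\in\Delta$ be any $p$-element with $\lambda(x)=\zeta_d$; such elements exist by our assumption on $\Delta$. Then $x$ fixes $\chi$ and $\chi'$, so $xe_\chi\otimes e_{\chi'}=e_\chi\otimes xe_{\chi'}$ in $Y$. By Lemma~\ref{lem:block}(2), this reads
$$z_b^{c/d}\,\big(t_\chi(x)\otimes e_{\chi'}\big)=\big(e_\chi\otimes t_{\chi'}(x)\big)\,z_{b'}^{c'/d}.$$
The elements $t_\chi(x)$ and $z_{b'}$ are invertible in $\kk Ne_\chi$ and $\kk\Gamma'b'$. Hence the identity in (a) holds for $y=e_\chi\otimes e_{\chi'}$ if and only if
\begin{equation}\label{equ:t}
t_\chi(x)\otimes e_{\chi'}=e_\chi\otimes t_{\chi'}(x).
\end{equation}

The natural map $\kk N\otimes_{\kk S}\kk N'\rightarrow Y$ is injective, since it is injective on the standard bases. Thus, with $V=V_\chi$ and $V'=V_{\chi'}$, we may read \eqref{equ:t} in
$$\End(V)\otimes_{\kk S}\End(V')\simeq\Hom_\kk(V^*\otimes V',\,V^*\otimes_{\kk S}V').$$
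Here $a\otimes a'$ corresponds to the map $\phi\otimes v\mapsto\phi a\otimes a'v$. So \eqref{equ:t} says that $\phi x\otimes v=\phi\otimes xv$ in $V^*\otimes_{\kk S}V'$ for all $\phi$ and $v$. Since $|S|$ is invertible in $\kk$, this holds if and only if $x$ acts trivially on $(V^*\otimes V')^S$.

The Sylow $p$-subgroups of $\Delta$ are cyclic of order at least $d$. Hence the $p$-elements of $\Delta$ fixing $\chi$ and $\chi'$ are exactly the powers of the elements $x$ considered above. Moreover, the elements $e_\chi\otimes e_{\chi'}$ generate $bYb'$. So (a) holds if and only if, for all $\chi$ and $\chi'$, every $p$-element of $\Delta$ fixing them acts trivially on $(V^*\otimes V')^S$. Now apply Lemma~\ref{lem:Glauberman} to $N\times N'$, its diagonal subgroup $S$ and the character $\overline{\chi}\times\chi'$. The Glauberman correspondent of this character is $\overline{\chi_x}\times\chi'_x$, so we obtain (c).
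\end{proof}

\section{The block Cartan triple and Weyl groups}

We return to the action of $G$ on $Q$, and $(C,D,\Omega)$ denotes the folded triple again. In this section we compute the basic algebra of $\K Q\#G$ for an admissible action, and compare the two Weyl groups involved.

\subsection{Reduction to the stabilizers}\label{subsec:red}
The reduction below is standard and holds for every action; compare \cite{RR, Dem, CW21}. The multiplication in a skew group algebra is $(a\#g)(a'\#g')=ag(a')\#gg'$. The preprojective algebra $\Pi(Q)$ is the path algebra of the double quiver modulo $\sum_\alpha(\alpha\alpha^*-\alpha^*\alpha)$, with $g(\alpha^*)=g(\alpha)^*$. Put
$$A=\K Q_0\#G,\qquad M=\K Q_1\#G,\qquad\Lambda=\Pi(Q)\#G.$$
Then $\K Q\#G$ is the tensor algebra $T_A(M)$. The bimodule $M$ is projective on each side, being induced from the semisimple algebra $\K Q_0$. Path length makes $\Lambda$ a graded algebra with $\Lambda_0=A$ and $\Lambda_1=M\oplus(\K Q_1^*\#G)$.

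For an orbit $\bi$, the idempotent $e_\bi=\sum_{i\in\bi}e_i$ is central in $A$. For each $i\in\bi$, the algebra $Ae_\bi$ is a full matrix algebra over $e_iAe_i=\K G_i$. Let $\B_\bi$ be the set of block idempotents of $Ae_\bi$, and put $\B=\bigsqcup_\bi\B_\bi$. Multiplication by $e_i$ identifies the centre of $Ae_\bi$ with that of $\K G_i$, and $\B_\bi$ with the set of block idempotents of $\K G_i$. For a central element $z$ of $A$, we have
\begin{equation}\label{equ:conj}
ze_{g(i)}=g(ze_i)g^{-1}.
\end{equation}

The quotient quiver $Q/G$ is acyclic. Indeed, an oriented cycle in it lifts to a path from some $i$ to some $g(i)$, and the translates of this path by the powers of $g$ form an oriented cycle in $Q$. It follows that $e_\bi\Lambda_1e_\bi=0$, so $\Lambda$ is loop-free and satisfies the hypotheses of Proposition~\ref{prop:rigid}. It also follows that $e_\bi\Lambda_1e_\bj=e_\bi Me_\bj$ for $(\bi,\bj)\in\Omega$.

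Finally, $M$ is the direct sum of the bimodules $M_\alpha=A\alpha A$, where $\alpha$ runs over representatives of the $G$-orbits of arrows. For $\alpha\colon j\rightarrow i$, a comparison of bases gives an isomorphism
\begin{equation}\label{equ:Y}
\K G_i\otimes_{\K G_\alpha}\K G_j\longrightarrow e_iM_\alpha e_j,\qquad g\otimes g'\mapsto g(\alpha)\#gg'.
\end{equation}

\subsection{The block Cartan triple}
For the rest of the section the action is admissible, and $(\lambda_i)$ is a coherent family. Let $u\in\B_\bi$ and $i\in\bi$. By Lemma~\ref{lem:block}, the block idempotent $ue_i$ corresponds to a $G_i$-orbit of characters $\chi\in\Irr(N_i)$. We put
$$\pi_{u,i}=\Ind_{N_i}^{G_i}\chi,$$
which is the character of the indecomposable projective module in this block.

\begin{defn}\label{defn:block}
The \emph{block Cartan triple} $(\hC,\hD,\hO)$ has index set $\B$. The diagonal entries of $\hD$ are $\hc_u=[(G_i)_\chi:N_i]$, with $i$ and $\chi$ as above. We put $\hc_{uu}=2$, and for distinct $u\in\B_\bi$ and $v\in\B_\bj$ we put
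$$\hc_{uv}=-\frac{1}{\hc_u}\sum_\alpha\langle\pi_{u,i},\pi_{v,j}\rangle_{G_\alpha}.$$
Here $\alpha$ runs over representatives of the $G$-orbits of arrows between $\bi$ and $\bj$, and $i\in\bi$, $j\in\bj$ are the ends of $\alpha$. The pair $(u,v)$ lies in $\hO$ if $\hc_{uv}<0$ and $(\bi,\bj)\in\Omega$.
\end{defn}

These data do not depend on the coherent family. If $|G|$ is prime to $p$, then $\hD$ is the identity matrix and the formula counts the arrows of the quiver in \cite{Dem}.

Choose a primitive idempotent $f_u\in Au$ for each $u\in\B$, and put $f=\sum_uf_u$.

\begin{prop}\label{prop:H}
The data $(\hC,\hD,\hO)$ form a Cartan triple, and $\K Q\#G$ is Morita equivalent to $H(\hC,\hD,\hO)$. Moreover, for $(\bi,\bj)\in\Omega$, $u\in\B_\bi$ and $v\in\B_\bj$, we have
\begin{equation}\label{equ:dim}
\dim f_uMf_v=-\hc_u\hc_{uv}.
\end{equation}
\end{prop}

\begin{proof}
All primitive idempotents of $Au$ are conjugate. So, to compute $\dim f_uM_\alpha f_v$ for $\alpha\colon j\rightarrow i$, we may assume that $f_u\in\K G_i$ and $f_v\in\K G_j$. As $\K G_i$ is symmetric, \eqref{equ:Y} shows that the dual of $f_uM_\alpha f_v$ is $\Hom_{\K G_\alpha}(\K G_jf_v,\K G_if_u)$. Both modules are projective over $\K G_\alpha$, so this space has dimension $\langle\pi_{u,i},\pi_{v,j}\rangle_{G_\alpha}$. This proves \eqref{equ:dim}.

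Let $z_u$ be the central element of $Au$ such that $z_ue_i$ is the element $z_{ue_i}$ of Lemma~\ref{lem:block} for $(G_i,\lambda_i)$. By \eqref{equ:conj} and the equivariance of the coherent family, $z_u$ does not depend on $i\in\bi$. Put $\eps_u=z_u-u$. Since $\hc_u$ is a power of $p$, Lemma~\ref{lem:block}(3) identifies both $f_uAf_u$ and the centre of $Au$ with $H_u=\K[\eps_u]/(\eps_u^{\hc_u})$.

Put $d=\min(\hc_u,\hc_v)$. By (A3), Proposition~\ref{prop:arrow} applies to $G_i$, $G_j$ and $G_\alpha$ for each arrow $\alpha\colon j\rightarrow i$. By (A4) and \eqref{equ:Y}, it gives $z_u^{\hc_u/d}y=y\,z_v^{\hc_v/d}$ for $y=u\alpha v$. These elements generate $uMv$, and the exponents are powers of $p$. Therefore
$$\eps_u^{\hc_u/d}y=y\,\eps_v^{\hc_v/d}\quad\mbox{for all }y\in uMv.$$
The bimodule $f_uMf_v$ is projective, hence free, over each of $H_u$ and $H_v$. If $d=\hc_v$, the last identity expresses the right action through the left one, exactly as in $B(\hc_u,\hc_v)\simeq H_u$. The case $d=\hc_u$ is symmetric. In either case,
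$$f_uMf_v\simeq B(\hc_u,\hc_v)^{\oplus g}$$
for some $g\geq0$. By definition $\hD\hC$ is symmetric, so \eqref{equ:dim} gives $\hc_{uv}=-g\hc_v/d$ and $\hc_{vu}=-g\hc_u/d$. These are integers with greatest common divisor $g$. As $\Omega$ is acyclic, so is $\hO$, and we have a Cartan triple.

Since $AfA=A$, the algebra $\K Q\#G=T_A(M)$ is Morita equivalent to $fT_A(M)f\simeq T_{fAf}(fMf)$. By the above, this is $H(\hC,\hD,\hO)$.
\end{proof}

\subsection{The embedding of Weyl groups}
The group $W(C)$ acts on the real vector space with basis the simple roots $a_\bj$, by $r_\bi(a_\bj)=a_\bj-c_{\bi\bj}a_\bi$. Each $w(a_\bj)$ is either positive or negative, and it is positive if and only if $\ell(wr_\bj)>\ell(w)$; see \cite[Lemma~3.11]{Kac}. In particular, $w=1$ if and only if all $w(a_\bj)$ are positive. The same applies to $W(\hC)$, with simple roots $a_v$ and simple reflections $r_v$.

The next result is an embedding of the kind studied in \cite{Mu}. We prove it directly.

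\begin{prop}\label{prop:iota}
There is an injective group homomorphism $\iota\colon W(C)\rightarrow W(\hC)$ with $\iota(r_\bi)=\prod_{u\in\B_\bi}r_u$. Substituting these products into a reduced expression of $w$ gives a reduced expression of $\iota(w)$.
\end{prop}

\begin{proof}
Distinct $u,u'\in\B_\bi$ satisfy $\hc_{uu'}=0$. So $\widehat{r}_\bi=\prod_{u\in\B_\bi}r_u$ is a well-defined involution. Put $\delta_u=\pi_{u,i}(1)/|G_i|>0$. Inducing the regular character of $N_i$, we see that the regular character of $G_i$ is $\sum_{u\in\B_\bi}\hc_u^{\,-1}\pi_{u,i}(1)\,\pi_{u,i}$. Hence, for $v\in\B_\bj$ with $\bj\neq\bi$,
$$\sum_{u\in\B_\bi}\delta_u\hc_{uv}=-\sum_\alpha\frac{\pi_{v,j}(1)}{|G_\alpha|}=-\delta_v\sum_\alpha[G_j:G_\alpha]=\delta_vc_{\bi\bj}.$$
The outer terms also agree when $\bj=\bi$. So the linear map $\eta$ given by $\eta(a_v)=\delta_va_\bj$ for $v\in\B_\bj$ satisfies $\eta\,\widehat{r}_\bi=r_\bi\,\eta$.

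Let $w=r_{\bi_1}\cdots r_{\bi_m}$ be any expression, and put $\widehat{w}=\widehat{r}_{\bi_1}\cdots\widehat{r}_{\bi_m}$. For $v\in\B_\bj$ we have $\eta(\widehat{w}(a_v))=\delta_vw(a_\bj)$, so the roots $\widehat{w}(a_v)$ and $w(a_\bj)$ have the same sign. Thus $w=1$ if and only if $\widehat{w}=1$. This shows that $\iota$ is well defined and injective.

If $\ell(wr_\bj)>\ell(w)$, then $\iota(w)(a_v)$ is positive for all $v\in\B_\bj$. The reflection $r_{v'}$ fixes $a_v$ for distinct $v,v'\in\B_\bj$. So each factor of $\widehat{r}_\bj$ in turn increases the length, and the last assertion follows by induction.
\end{proof}

\section{The main results}

We now prove the two theorems of the introduction. We need the following result of Chen and Wang.

\begin{prop}[\cite{CW}]\label{prop:CW}
If $\K Q\#G$ is Morita equivalent to $H(C',D',\Omega')$, then $\Pi(Q)\#G$ is Morita equivalent to $\Pi(C',D',\Omega')$.
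\end{prop}

\begin{proof}
For an algebra $E$, put $\Pi_2(E)=T_E({\rm Ext}^1_{E^e}(E,E^e))$. The following hold over any field and for any finite group $G$. We have $\Pi(Q)\#G\simeq\Pi_2(\K Q\#G)$ by \cite[Proposition~3.14]{CW}. The construction $\Pi_2$ preserves Morita equivalence by \cite[Proposition~4.7]{CW}. Finally, $\Pi_2(H(C',D',\Omega'))\simeq\Pi(C',D',\Omega')$ by \cite[Proposition~6.2]{CW}, which restates a theorem of \cite{GLS}.
\end{proof}

\begin{thm}\label{thm:A}
Let a finite group $G$ act on a finite acyclic quiver $Q$. The following statements are equivalent.
\begin{enumerate}
\item $\Pi(Q)\#G$ is Morita equivalent to $\Pi(C',D',\Omega')$ for some Cartan triple.
\item $\K Q\#G$ is Morita equivalent to $H(C',D',\Omega')$ for some Cartan triple.
\item The action is admissible over $\K$.
\end{enumerate}
\end{thm}

\begin{proof}
Propositions~\ref{prop:H} and~\ref{prop:CW} give $(3)\Rightarrow(2)\Rightarrow(1)$. Assume (1), and use the notation of Subsection~\ref{subsec:red}. By Proposition~\ref{prop:rigid}, each block $Au$ is a matrix algebra over its centre $\K[\eps_u]/(\eps_u^{c'_u})$, and
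\begin{equation}\label{equ:rel}
\eps_u^{c'_u/d}y=y\,\eps_v^{c'_v/d}\quad\mbox{for }y\in uMv,\mbox{ where }d=\gcd(c'_u,c'_v).
\end{equation}
In particular, all simple $\K G_i$-modules have endomorphism ring $\K$, which is (A1). If $p=0$, we are done. For $p>0$, we verify the other conditions in four steps.

\vskip 3pt
\emph{Step 1: the stabilizers.} Each block of $\K G_i$ has only one simple module. So all composition factors of the projective cover of the trivial module are trivial. Let $N_i$ be the kernel of the action of $G_i$ on this projective cover. The group $R_i=G_i/N_i$ acts faithfully by unipotent matrices, so it is a $p$-group. The restriction of the projective cover to $N_i$ is both projective and trivial, so $|N_i|$ is prime to $p$. It follows that the principal block of $\K G_i$ is $\K R_i$.

Let $u\in\B_\bi$ be such that $ue_i$ is the principal block idempotent; it is the same for all $i\in\bi$. Put $\eps_i=\eps_ue_i$. The algebra $\K R_i$ is local, so it equals its centre $\K[\eps_i]$, and $|R_i|=c'_u$. The group algebra of $(\mathbb{Z}/p)^2$ is not generated by one element, so $R_i$ is cyclic. By \eqref{equ:conj}, conjugation by $g\in G$ induces an isomorphism $R_i\rightarrow R_{g(i)}$ which takes $\eps_i$ to $\eps_{g(i)}$.

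\vskip 3pt
\emph{Step 2: condition \textup{(A3)}.} Let $\alpha\colon j\rightarrow i$ be an arrow. Both $G_\alpha\cap N_i$ and $G_\alpha\cap N_j$ consist of the elements of $G_\alpha$ of order prime to $p$. The quotient $R_\alpha$ of $G_\alpha$ by this subgroup embeds in $R_i$ and in $R_j$. By \eqref{equ:Y}, the part of $e_iM_\alpha e_j$ between the principal blocks is $\K R_i\otimes_{\K R_\alpha}\K R_j$.

Suppose that $|R_i|=m|R_j|$ with $m\geq1$; the other case is symmetric. Then \eqref{equ:rel} gives
$$\eps_i^m\otimes1=1\otimes\eps_j.$$
So this bimodule is generated by $1\otimes1$ as a left $\K R_i$-module. It is free of rank $[R_j:R_\alpha]$, whence $R_\alpha=R_j$. Thus $[G_j:G_\alpha]$ is prime to $p$, which is (A3).

Moreover, the image of $R_\alpha$ in $R_i$ is the subgroup $R_i^m$ of $m$-th powers. As $m$ is a power of $p$, we have $\eps_i^m\in\K R_i^m$. The displayed identity now says that the isomorphism $R_i^m\simeq R_\alpha\simeq R_j$ takes $\eps_i^m$ to $\eps_j$.

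\vskip 3pt
\emph{Step 3: condition \textup{(A2)}.} Call a pair $(R,\eps)$ a \emph{marked group} if $R$ is a cyclic $p$-group and $\eps$ generates the radical of $\K R$. An isomorphism of marked groups is a group isomorphism whose linear extension matches the marks. Since $\eps$ generates the algebra $\K R$, there is at most one isomorphism between two marked groups.

If $(R,\eps)$ is marked, then so is $(R^p,\eps^p)$. Indeed, for a generator $\sigma$ of $R$ we can write $\eps=\sum_{k\geq1}\gamma_k(\sigma-1)^k$ with $\gamma_1\neq0$, and then $\eps^p=\sum_{k\geq1}\gamma_k^p(\sigma^p-1)^k$.

We choose a generator $\xi(R,\eps)$ of $R$ for every marked group, compatibly with isomorphisms and such that
$$\xi(R,\eps)^p=\xi(R^p,\eps^p).$$
This is done by induction on $|R|$. Every generator of $R^p$ is the $p$-th power of a generator of $R$, so a choice can be made for one marked group in each isomorphism class. It is then transported along the unique isomorphisms.

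Define $\lambda_i\colon G_i\rightarrow R_i\rightarrow\mu$ by sending $\xi(R_i,\eps_i)$ to $\zeta_{|R_i|}$. Its kernel is $N_i$, and the family is $G$-equivariant by Step~1. In the situation of Step~2, the elements $\xi(R_i,\eps_i)^m=\xi(R_i^m,\eps_i^m)$ and $\xi(R_j,\eps_j)$ are the same generator of $R_\alpha$. Both $\lambda_i$ and $\lambda_j$ send it to $\zeta_{|R_j|}$. So the family is coherent.

\vskip 3pt
\emph{Step 4: condition \textup{(A4)}.} By Steps~2 and~3, Proposition~\ref{prop:arrow} applies to $G_i$, $G_j$ and $G_\alpha$ for each arrow $\alpha\colon j\rightarrow i$. By (A1), the block idempotents of $\kk G_i$ are the elements $ue_i$ with $u\in\B_\bi$, and $c_{ue_i}=c'_u$ is the dimension of the centre. After extension of scalars, \eqref{equ:rel} and \eqref{equ:Y} give statement (b) of that proposition for all pairs of blocks. Statement (c) for all pairs of blocks is (A4).
\end{proof}

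For $u\in\B$, let $\widehat{L}_u$ denote the ideal generated by $1-e_u$ in a generalized preprojective algebra indexed by $\B$.

\begin{thm}\label{thm:B}
Assume that the action is admissible. Let
$$F\colon\Pi(Q)\#G\Mod\longrightarrow\Pi(C',D',\Omega')\Mod$$
be any Morita equivalence. Then the index set of $C'$ can be identified with $\B$ so that $(C',D')=(\hC,\hD)$ and the square
\[\xymatrix{
W(C)\ar[rr]^-{\psi}\ar[d]_-{\Theta_{\hC}\circ\,\iota}&&W(Q)^G\ar[d]^-{\Theta_Q}\\
\langle\widehat{L}_u\mid u\in\B\rangle&&\langle I_i\mid i\in Q_0\rangle^G\ar[ll]_-{\Phi_F(-\#G)}
}\]
commutes. There is such an $F$ with $(C',D',\Omega')=(\hC,\hD,\hO)$ for which no relabelling is needed.
\end{thm}

\begin{proof}
Identify the index set with $\B$ by Proposition~\ref{prop:rigid}, so that $\Phi_F(L_u)=\widehat{L}_u$. Both $c'_u$ and $\hc_u$ equal the dimension of the centre of $Au$. Let $u\in\B_\bi$ and $v\in\B_\bj$ be distinct. If $(\bi,\bj)\in\Omega$, then Proposition~\ref{prop:rigid}(3) and \eqref{equ:dim} give
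$$-c'_uc'_{uv}=\dim f_u\Lambda_1f_v=\dim f_uMf_v=-\hc_u\hc_{uv}.$$
The case $(\bj,\bi)\in\Omega$ follows because $D'C'$ and $\hD\hC$ are symmetric. In the remaining case $u\Lambda_1v=0$, and both entries vanish. Hence $(C',D')=(\hC,\hD)$.

Put $I_\bi=\prod_{i\in\bi}I_i$. Lemma~\ref{lem:L}(1), applied to $\Pi(Q)$ and to $\Lambda$, gives
$$I_\bi\#G=(1-e_\bi)A\oplus\Lambda_+=\prod_{u\in\B_\bi}L_u.$$
Let $w=r_{\bi_1}\cdots r_{\bi_m}$ be a reduced expression. Then $\Theta_Q(\psi(w))=I_{\bi_1}\cdots I_{\bi_m}$, because $\psi$ takes reduced expressions to reduced expressions; see \cite[Lemma~5.3]{CW}. Both $-\#G$ and $\Phi_F$ preserve products, so
$$\Phi_F(\Theta_Q(\psi(w))\#G)=\Big(\prod_{u\in\B_{\bi_1}}\widehat{L}_u\Big)\cdots\Big(\prod_{u\in\B_{\bi_m}}\widehat{L}_u\Big).$$
By Proposition~\ref{prop:iota}, the right hand side is $\Theta_{\hC}(\iota(w))$.

By Theorem~\ref{thm:A}, some $F$ exists. Relabel as above, and compose with an isomorphism $\Pi(\hC,\hD,\Omega')\simeq\Pi(\hC,\hD,\hO)$ fixing all $e_u$. This gives the last assertion.
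\end{proof}

The first corollary gives the exact range of validity of the conclusion of \cite[Theorem~B]{CW}.

\begin{cor}\label{cor:folded}
Let $(C,D,\Omega)$ be the folded Cartan triple. Then $\Pi(Q)\#G$ is Morita equivalent to $\Pi(C,D,\Omega)$ if and only if all $G_i$ are $p$-groups and \textup{(A2)} and \textup{(A3)} hold. In this case the equivalence can be chosen to satisfy \eqref{equ:CW}. If $G$ is a cyclic $p$-group, these conditions are equivalent to $(*)$.
\end{cor}

\begin{proof}
If the two algebras are Morita equivalent, then the action is admissible and $|\B|=|Q_0/G|$. So $\Irr(N_i)$ is a single $G_i$-orbit, which forces $N_i=1$.

Conversely, (A1) and (A4) are automatic when the $G_i$ are $p$-groups. Each $\B_\bi$ then has one element $u$, and $\pi_{u,i}$ is the regular character. Definition~\ref{defn:block} gives $(\hC,\hD,\hO)=(C,D,\Omega)$, and $\iota$ is the identity. So Theorem~\ref{thm:B} applies.

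If $G$ is a cyclic $p$-group, the restrictions of a faithful character form a coherent family. The subgroups of $G$ form a chain, so (A3) is equivalent to $(*)$.
\end{proof}

\begin{cor}\label{cor:abelian}
Assume that $\K$ is a splitting field for all $G_i$, and that one of the following holds.
\begin{enumerate}
\item $G=N\rtimes R$, where $N$ is abelian of order prime to $p$ and $R$ is a cyclic $p$-group.
\item $G$ is abelian, and each $G_i$ has a cyclic Sylow $p$-subgroup.
\end{enumerate}
Then $\Pi(Q)\#G$ is Morita equivalent to a generalized preprojective algebra if and only if \textup{(A3)} holds.
\end{cor}

\begin{proof}
We may assume that $p>0$, and we have to check (A2) and (A4). In case (1), restrict a homomorphism $G\rightarrow\mu$ with kernel $N$ to the stabilizers. In case (2), choose by induction a generator $\xi(R)$ of each cyclic $p$-subgroup $R$ of $G$, such that $\xi(R)^p=\xi(R^p)$. Let $\lambda_i$ send $\xi(R)$ to $\zeta_{|R|}$, where $R$ is the Sylow $p$-subgroup of $G_i$. Both constructions give coherent families.

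In both cases the groups $N_i$ are abelian. So the spaces $(V_\chi^*\otimes V_{\chi'})^{N_\alpha}$ have dimension at most one, and $p$-elements act trivially on them. Now (A4) follows from Lemma~\ref{lem:Glauberman}.
\end{proof}

We end with three examples. The first shows how the answer depends on the characteristic. The other two show that (A2) and (A4) are real restrictions.

\begin{exm}
Let $Q$ be the quiver of type $D_4$ with arrows $j\rightarrow0$ for $j=1,2,3$, and let $G=\mathfrak{S}_3$ permute the three sources. The folded triple has type $G_2$ and symmetrizer ${\rm diag}(6,2)$. Conditions (A1) and (A3) hold over every field.

Let $p=2$. The action is admissible by Corollary~\ref{cor:abelian}(1). The group $N_0$ has order three, and its characters give two blocks $u$ and $u'$, where $u$ is principal. The sources contribute a single block $v$. All three projective characters restrict to the regular character of $G_1$. In the order $u,v,u'$ we obtain
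$$\hC=\begin{pmatrix}2&-1&0\\-1&2&-1\\0&-2&2\end{pmatrix},\qquad\hD={\rm diag}(2,2,1).$$
So $\Pi(Q)\#\mathfrak{S}_3$ is Morita equivalent to the generalized preprojective algebra of type $B_3$ with minimal symmetrizer. The embedding $\iota\colon W(G_2)\rightarrow W(B_3)$ takes the simple reflections to $r_ur_{u'}$ and $r_v$. Correspondingly,
$$\Phi_F(I_0\#G)=\widehat{L}_u\widehat{L}_{u'}\quad\mbox{and}\quad\Phi_F((I_1I_2I_3)\#G)=\widehat{L}_v.$$

If $p\neq2,3$, the block Cartan triple has type $A_5$ with trivial symmetrizer, in accordance with \cite{Dem}. If $p=3$, then $G_0=\mathfrak{S}_3$ has no normal $3$-complement. So $\Pi(Q)\#G$ is not Morita equivalent to any generalized preprojective algebra.
\end{exm}

\begin{exm}
Let $q\geq3$ be a power of $p$, and let $G$ be the dihedral group of order $2q$ with rotation subgroup $R$. Let $Q$ have one copy of $G/R$ as its set of sources and another as its set of sinks, with one arrow from each source to each sink. All stabilizers of vertices and arrows equal the cyclic $p$-group $R$, so $(*)$, (A1) and (A3) hold. As $Q$ is connected, a coherent family would amount to one faithful linear character of $R$ which is invariant under inversion. There is none, so $\Pi(Q)\#G$ is not Morita equivalent to any generalized preprojective algebra. For $p=2$, this shows that \cite[Theorem~B]{CW} fails for non-cyclic $p$-groups, even if all stabilizers are cyclic.
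\end{exm}

\begin{exm}
Let $\K$ be algebraically closed of characteristic three, and let $Q$ have arrows $j\rightarrow0$ for $1\leq j\leq4$. The natural action of the alternating group $\mathfrak{A}_4$ is admissible by Corollary~\ref{cor:abelian}(1). Its block Cartan triple is affine, with
$$\hC=\begin{pmatrix}2&-1&0\\-1&2&-1\\0&-3&2\end{pmatrix},\qquad\hD={\rm diag}(3,3,1).$$

Now let $G={\rm SL}_2(\mathbb{F}_3)$ act through its quotient $\mathfrak{A}_4$. Conditions (A1)--(A3) still hold. The group $N_0$ is the quaternion group of order eight, and $N_j=N_\alpha$ is its centre $Z$ for each arrow $\alpha\colon j\rightarrow0$. Let $\chi\in\Irr(N_0)$ have degree two, let $\chi'$ be the nontrivial character of $Z$, and let $x\in G_\alpha$ have order three. Then $C_{N_0}(x)=Z$ and $\chi_x=\chi'_x=\chi'$. Thus $\langle\chi,\chi'\rangle_Z=2$, whereas $\langle\chi_x,\chi'_x\rangle_Z=1$. So (A4) fails, and $\Pi(Q)\#G$ is not Morita equivalent to any generalized preprojective algebra.
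\end{exm}

\end{document}
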